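\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for augmenting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Augmenting graphs play the same role for independent sets as augmenting paths do for matchings.
Dabrowski, de Werra, Lozin and Zamaraev determined the three minimal infinite classes of
augmenting graphs and used them to solve the maximum independent set problem for
$(S_{1,1,3},K_{p,p})$-free graphs in polynomial time.
We give short proofs of both theorems. They use no Ramsey-type lemma and no special algorithm
for augmenting paths: we rely only on Hall's theorem and on the solution for claw-free graphs,
which is a special case of the second theorem.
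As a by-product, the Ramsey-type exponent in the running time drops to $8p+O(1)$.
\end{abstract}

\section{Introduction}

A set of vertices of a graph is {\it independent} if no edge joins two of them, and the
{\sc maximum independent set} (MIS) problem is that of finding a largest such set.
The problem is NP-hard, but it becomes tractable in a number of classes in which one knows how to
enlarge a non-optimal solution. For line graphs this is the matching theory of Berge \cite{Berge}
and Edmonds \cite{Edmonds}. Minty \cite{Minty} and Sbihi \cite{Sbihi} carried it over to
claw-free graphs, and Alekseev \cite{Alekseev} to fork-free graphs.

In 2014, Dabrowski, de Werra, Lozin and Zamaraev \cite{DWLZ} proved two theorems about this method.
The first says that paths, complete bipartite graphs and simple trees form the only minimal infinite
classes of augmenting graphs. Its proof invokes a Ramsey-type lemma from \cite{DDL}.
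The second says that MIS is polynomial-time solvable for $(S_{1,1,3},K_{p,p})$-free graphs.
Its proof combines the first theorem with an eight-part analysis of the vertices around a maximal
simple tree, a separate analysis of long paths, and the algorithm of Gerber, Hertz and Lozin \cite{GHL}
for augmenting paths in $S_{1,2,3}$-free graphs.

Very recently, Chudnovsky and Rz\k{a}\.zewski \cite{CR} obtained a far more general result, which allows
vertex weights and any subdivided claw in place of $S_{1,1,3}$. Their proof uses balanced extended strip
decompositions \cite{BMNP}, structural results of Hajebi and Spirkl \cite{HS}, and linear programming.

In the present paper, we prove both theorems of \cite{DWLZ} by more elementary means, and independently of each other.
We keep the augmenting graph framework of that paper and its way of completing a tree from a few
guessed vertices. The main savings come from two observations.
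\begin{itemize}
\item In a bipartite graph, forbidding $S_{1,1,3}$ gives one simple rule for comparing two neighbourhoods.
Applied at a vertex of largest degree, this rule replaces the whole structural analysis, including the use of the first theorem.
\item Once the vertices with more than two neighbours in the current independent set are discarded, a long augmenting
path meets no claw. So the claw-free algorithm can be called as it stands, and \cite{GHL} is not needed.
\end{itemize}

Section~\ref{sec:aug} collects the basic facts on augmenting graphs. The first theorem is proved in
Section~\ref{sec:min} and the second in Section~\ref{sec:app}. Section~\ref{sec:con} contains closing remarks and open problems.

\medskip
For a vertex $v$ we write $N(v)$ for its set of neighbours and $\deg v$ for their number. For a vertex set $U$ we put
$N(U)=\bigcup_{u\in U}N(u)$, $N[U]=U\cup N(U)$ and $N_X(U)=N(U)\cap X$, and we write $G[U]$ for the subgraph induced by $U$.
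A graph is {\it $F$-free} if it has no induced copy of $F$, and a class is {\it hereditary} if it is closed
under taking induced subgraphs. A bipartite graph with parts $W$, $B$ and edge set $E$ is written $(W,B,E)$.

The symbols $P_k$ and $K_{n,m}$ stand for the $k$-vertex path and the complete bipartite graph.
A {\it claw} is an induced $K_{1,3}$. The {\it simple tree} $T_k$ has a {\it centre} $u$, further vertices $a_i,b_i$, and edges
$ua_i$, $a_ib_i$ for $1\le i\le k$. Finally, $S_{1,1,3}$ is the tree with edges $cx$, $cy$, $cz_1$, $z_1z_2$, $z_2z_3$.
We specify a copy of it as $(c;\,x,y;\,z_1,z_2,z_3)$.

\section{Augmenting graphs}
\label{sec:aug}

Fix an independent set $S$ in a graph $G$. Call its vertices {\it white} and all other vertices {\it black}.
If $B$ is an independent set of black vertices and $W=N_S(B)$ is smaller than $B$, then $G[W\cup B]$ is an
{\it augmenting graph for} $S$. In this case $(S\setminus W)\cup B$ is independent and larger than $S$.
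Following \cite{DWLZ}, we call a bipartite graph $H=(W,B,E)$, with white part $W$ and black part $B$, {\it irreducible} if
\begin{enumerate}[(a)]
\item $|B|=|W|+1$;
\item $|N_B(A)|>|A|$ whenever $\emptyset\ne A\subseteq W$;
\item $H$ is connected.
\end{enumerate}
By (b), white vertices have degree at least $2$. By (b) and Hall's theorem \cite{Hall}, $H$ has a matching
covering $W$, and by (a) this matching misses just one vertex. The next fact is well known (see \cite{LM}).

\begin{lemma}\label{lem:irr}
If $S$ is not a maximum independent set, then there is an irreducible augmenting graph for $S$.
\end{lemma}
\begin{proof}
If $S'$ is a larger independent set, then $B=S'\setminus S$ satisfies $|B|>|N_S(B)|$.
Choose an inclusionwise minimal independent set $B$ of black vertices satisfying this inequality, and let $W=N_S(B)$.
If (a) failed, we could drop any vertex of $B$. If (b) failed for $A$, we could drop $N_B(A)$.
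If (c) failed, we could pass to a component with more black than white vertices.
\end{proof}

The only other result that we quote is the following.

\begin{theorem}[Minty \cite{Minty}, Sbihi \cite{Sbihi}]\label{th:claw}
A maximum independent set of a claw-free graph can be found in polynomial time.
\end{theorem}

For $p\ge3$ all claw-free graphs are $(S_{1,1,3},K_{p,p})$-free, so every solution for the latter class
has to use or reprove Theorem~\ref{th:claw}. In \cite{DWLZ} it enters through its extension \cite{GHL}.

\section{Minimal infinite classes of augmenting graphs}
\label{sec:min}

Let $\cal P$, $\cal K$ and $\cal T$ be the families of the graphs $P_{2k+1}$, $K_{k,k+1}$ and $T_k$, respectively.
All these graphs are irreducible. Each family is a chain under the induced subgraph relation, so a hereditary
class contains either all of it or only a finite part of it. In this sense the three families are minimal.
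To show that there are no others, we bound degrees directly, by the standard device of taking private
neighbours of a minimal dominating set.

\begin{lemma}\label{lem:deg}
For $t\ge2$, every vertex of an irreducible $(K_{t,t},T_t)$-free graph has degree less than $t^t$.
\end{lemma}
\begin{proof}
Call a set $Q$ with $1\le|Q|\le t$ {\it heavy} if it has at least $t^{t+1-|Q|}$ common neighbours.
If the lemma fails, some singleton is heavy. Let $Q$ be a largest heavy set and $X$ its set of common neighbours.
There is no $K_{t,t}$, so $|Q|<t$ and $|X|\ge t^2$.

Let $X'$ consist of the vertices of $X$ with a neighbour outside $Q$. Since some matching misses just one vertex,
$|X'|\ge|X|-|Q|-1\ge |X|-t\ge(t-1)|X|/t$. Choose a minimal set $Y\subseteq N(X')\setminus Q$ with $X'\subseteq N(Y)$.
Each $y\in Y$ has a neighbour in $X'$ that is adjacent to no other vertex of $Y$. One such neighbour for each $y$,
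the set $Y$ and one vertex of $Q$ induce $T_{|Y|}$. Hence $|Y|\le t-1$, and some $y\in Y$ has at least $|X|/t$
neighbours in $X$. Then $Q\cup\{y\}$ is heavy, a contradiction.
\end{proof}

\begin{theorem}[\cite{DWLZ}]\label{th:min}
A hereditary class with infinitely many irreducible graphs contains at least one of $\cal P$, $\cal K$ and $\cal T$.
\end{theorem}
\begin{proof}
Otherwise there is a $t\ge2$ such that all graphs in the class are $(P_t,K_{t,t},T_t)$-free.
The irreducible ones then have diameter less than $t$ and, by Lemma~\ref{lem:deg}, degrees less than $t^t$.
So they have at most $t^{t^2}$ vertices.
\end{proof}

\section{Independent sets in $(S_{1,1,3},K_{p,p})$-free graphs}
\label{sec:app}

The class grows with $p$, so we assume throughout that $p\ge2$. In Section~\ref{sec:str} we show that a large
irreducible graph in the class is a path or is close to a simple tree. In Section~\ref{sec:alg} we turn this into an algorithm.
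Neither step uses Section~\ref{sec:min}.

\subsection{The structure of augmenting $(S_{1,1,3},K_{p,p})$-free graphs}
\label{sec:str}

In this subsection, $S_{1,1,3}$-freeness is used only through the following rule.

\begin{lemma}\label{lem:rule}
Let $x$ and $y$ have a common neighbour in a bipartite $S_{1,1,3}$-free graph, and let $\deg x\le\deg y$.
Then $|N(x)\setminus N(y)|\le1$, and equality is possible only if $\deg x=\deg y$.
\end{lemma}
\begin{proof}
Otherwise there are a vertex $z\in N(x)\setminus N(y)$ and two vertices $v,v'\in N(y)\setminus N(x)$.
With a common neighbour $w$ we obtain the induced copy $(y;\,v,v';\,w,x,z)$ of $S_{1,1,3}$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $X$ and $Y$ be the parts of a connected bipartite $S_{1,1,3}$-free graph. Suppose that the largest degree
in $X$ is $\Delta\ge3$, and let $u\in X$ have degree $\Delta$. Then
\begin{enumerate}[(i)]
\item every vertex of $X$ has at most one neighbour outside $N(u)$;
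\item every vertex of $Y$ has a neighbour of degree $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices of $X$ that have degree $\Delta$ and at most one neighbour outside $N(u)$.
Call $x\in X$ {\it covered} if $N(x)\subseteq N(y)$ for some $y\in U$. Both statements follow once all of $X$ is covered.
Since $u$ is covered and the graph is connected, it suffices to consider a vertex $x$ that shares a neighbour with
a covered vertex, and hence with some $y\in U$.

If $N(x)\not\subseteq N(y)$, then by Lemma~\ref{lem:rule} the vertex $x$ has degree $\Delta$ and exactly one neighbour outside $N(y)$.
So it has at most two neighbours outside $N(u)$. As $\Delta\ge3$, it shares a neighbour with $u$, and
Lemma~\ref{lem:rule} gives $x\in U$. In either case $x$ is covered.
\end{proof}

\begin{theorem}\label{th:str}
Let $H=(W,B,E)$ be an irreducible $(S_{1,1,3},K_{p,p})$-free graph with $|W|\ge4p$. Then $H$ is a path,
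or it contains an induced $T_k$ with a black centre and $k>|W|-4p$.
\end{theorem}
\begin{proof}
Suppose that $H$ is not a path. Since it is $K_{p,p}$-free, we have:
\begin{itemize}
\item[$(*)$] if $K$ is a subset of one part, and $p$ vertices of the other part each have at most one non-neighbour in $K$, then $|K|<2p$.
\end{itemize}

{\it Some black vertex has degree at least $3$.} Otherwise $|E|\le2|B|=2|W|+2$. All white degrees are at least $2$,
so those exceeding $2$ sum to at most $6$. One of them does exceed $2$, because $H$ is connected and is neither a path nor, by (a), a cycle.
Lemma~\ref{lem:max}(ii) with $X=W$ now gives $|B|\le6$, contrary to $|B|>4p$.

\smallskip
{\it A black vertex $u$ of largest degree has fewer than $p$ white non-neighbours.}
Put $W'=W\setminus N(u)$ and apply Lemma~\ref{lem:max} with $X=B$. Every vertex of $W'$ has at least two neighbours in $B\setminus\{u\}$,
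while by (i) every black vertex has at most one neighbour in $W'$. Hence $2|W'|\le|B|-1=|W|$, and so $|N(u)|\ge2p$.
By (i), each black vertex of degree $\deg u$ has at most one non-neighbour in $N(u)$, so by $(*)$ there are fewer than $p$ such vertices.
Now (i) and (ii) give $|W'|<p$.

\smallskip
{\it The vertex $u$ is the centre of the required tree.} List the neighbours of $u$ in order of non-increasing degree.
Let $D$ consist of the first $p$ of them, and let $K$ be the neighbourhood of the $p$-th. Note that $u\in K$ and that
Lemma~\ref{lem:rule} applies to any two vertices of the list. It shows that every vertex of $D$ has at most one non-neighbour in $K$,
whence $|K|<2p$ by $(*)$. It also shows that every vertex of $N(u)\setminus D$ has at most one neighbour outside $K$.

Take a matching covering $W$, and let $a_1b_1,\dots,a_kb_k$ be those of its edges with $a_i\in N(u)\setminus D$ and $b_i\notin K$.
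Then $b_i$ is the only neighbour of $a_i$ outside $K$, so these edges together with $u$ induce $T_k$. Finally,
\[
k\ge|W|-|W'|-|D|-|K|>|W|-4p.\qedhere
\]
\end{proof}

\subsection{Finding a larger independent set}
\label{sec:alg}

Let $G$ be an $(S_{1,1,3},K_{p,p})$-free graph on $n$ vertices, and let $S$ be an independent set in $G$.
Let $G_2$ be the subgraph induced by $S$ and the black vertices with at most two white neighbours.
It contains every augmenting path for $S$. Discarding useless black vertices is a familiar first step in
the search for such paths \cite{HLS,GHL}. The next lemma shows that, for long paths, we may discard enough of them to destroy all claws.
The two configurations in the second paragraph of its proof also appear in the treatment of long paths in \cite{DWLZ},
and the last paragraph is the usual way of extending a claw along a path.

\begin{lemma}\label{lem:path}
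An augmenting path $P$ with at least $36$ white vertices is disjoint from every claw of $G_2$.
\end{lemma}
\begin{proof}
Suppose that $P$ meets the vertex set $C$ of a claw of $G_2$. The set $N[C]$ contains at most $8$ white vertices.
So at least $28$ white vertices of $P$ lie outside it, in at most $9$ runs along $P$. Hence $P$ has a subpath
$R=w_1b_1w_2b_2w_3b_3w_4$ whose white vertices $w_1,\dots,w_4$ lie outside $N[C]$. In particular, $R$ is disjoint from $C$.

Let $x\in C$. If $x$ is adjacent to some but not all of $b_1,b_2,b_3$, then $R$ has a subpath $wbw'b'w''$ with $x$
adjacent to $b$ and not to $b'$, and $(b;\,w,x;\,w',b',w'')$ is an induced $S_{1,1,3}$.
If $x$ is adjacent to all three, then so is $(b_1;\,w_1,w_2;\,x,b_3,w_4)$. Thus $R$ lies entirely outside $N[C]$.

Walking along $P$ from $R$ towards $C$, we therefore find consecutive vertices $v_3,v_2,v_1,v$ of which only $v$ is in $N[C]$.
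Here $v\notin C$, since $v_1\notin N[C]$. Let $c$ be the centre of the claw. If $v$ is adjacent to two leaves $x,y$, then
$(v;\,x,y;\,v_1,v_2,v_3)$ is an induced $S_{1,1,3}$. Otherwise $v$ is non-adjacent to two leaves $x,y$. If $v$ is adjacent to $c$, we get
$(c;\,x,y;\,v,v_1,v_2)$. If not, $v$ is adjacent to the third leaf $z$ and we get $(c;\,x,y;\,z,v,v_1)$. Each case is a contradiction.
\end{proof}

Step 2 of the algorithm below is a greedy form of the procedure of \cite{DWLZ} for extensions of simple trees.

\begin{theorem}\label{th:alg}
For every fixed $p$, a maximum independent set of an $(S_{1,1,3},K_{p,p})$-free graph can be found in polynomial time,
namely in time $n^{8p+O(1)}$.
\end{theorem}
\begin{proof}
Put $m=4p+36$. Given an independent set $S$, compute the following independent sets.
\begin{enumerate}
\item Delete from $G_2$ all black vertices that lie in a claw of $G_2$. Every claw has a black vertex, so the remaining graph is claw-free.
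Find a maximum independent set in it by Theorem~\ref{th:claw}.
\item For every set $Z\subseteq S$ and every independent set $Q$ of black vertices with $|Z|,|Q|\le m$, put
\[
I=Q\cup\bigl(S\setminus(Z\cup N(Q))\bigr).
\]
Let $L$ be the set of black vertices outside $N[I]$ that have exactly one neighbour in $S\setminus Z$.
Greedily choose an inclusionwise maximal independent set $J\subseteq L$, and form $I\cup J$.
\end{enumerate}
If one of these sets is larger than $S$, replace $S$ by it and repeat. Otherwise return $S$.
Starting from $S=\emptyset$, there are at most $n+1$ rounds, each taking time $n^{2m+O(1)}$.

It remains to show that a larger set is found whenever $S$ is not maximum. By Lemma~\ref{lem:irr}, there is then an irreducible augmenting graph
$H=(W,B,E)$ for $S$. If $|W|<m$, Step~2 succeeds with $Z=W$ and $Q=B$. If $|W|\ge m$ and $H$ is a path, then by Lemma~\ref{lem:path}
the graph of Step~1 contains $(S\setminus W)\cup B$, so Step~1 succeeds.

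In the remaining case, Theorem~\ref{th:str} gives an induced $T_k$ in $H$ with a black centre $u$, edges $ua_i$ and $a_ib_i$, and $k>|W|-4p\ge36$.
Step~2 examines the pair
\[
Z=W\setminus\{a_1,\dots,a_k\},\qquad Q=B\setminus\{b_1,\dots,b_k\},
\]
because $|Q|=|Z|+1\le4p$. Since $u\in Q$, we have $I=Q\cup(S\setminus W)$, and so $|I|=|S|+1-k$.
The set $L$ splits into $L_1,\dots,L_k$, where $L_i$ consists of the vertices whose only neighbour in $S\setminus Z$ is $a_i$.
Note that $b_i\in L_i$ and that $u$ has no neighbour in $L$.

There is no edge $xy$ with $x\in L_i$, $y\in L_j$ and $i\ne j$, since for any two further indices $r,s$ it would give the induced copy
$(u;\,a_r,a_s;\,a_i,x,y)$ of $S_{1,1,3}$. Being maximal, $J$ therefore meets every $L_i$, and $|I\cup J|\ge|S|+1$.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have reproved the two main theorems of \cite{DWLZ} from Hall's theorem and the claw-free algorithm alone.
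That paper also asked for better bounds on the finitely many exceptional augmenting graphs, namely the irreducible graphs of the class
that contain neither an induced $P_8$ nor an induced $T_{p+2}$. By Theorem~\ref{th:str}, they have at most $5p$ white vertices, and hence at most
$10p+1$ vertices in all. The graph $K_{p-1,p}$ shows that the linear order is correct.

Two questions remain. We made no attempt to optimize the constants in Theorem~\ref{th:alg}, but removing $p$ from the exponent would need
a replacement for the exhaustive search in Step~2. Is there one? Also, our structural argument depends on Properties (a) and (b),
which have no direct counterpart when vertices carry weights. The weighted problem is polynomial by \cite{CR}, and it would be interesting
to have an equally short proof of this for $(S_{1,1,3},K_{p,p})$-free graphs.

\end{document}
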